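\documentclass[aps,prl,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the universality class of the dipolar domain wall model\\
of the Barkhausen effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The domain wall model of Cizeau, Zapperi, Durin and Stanley is generally
taken to be at its upper critical dimension in a three-dimensional magnet,
and on this ground it has been identified with directed Abelian sandpiles.
It is proved that this premise fails when the angular dependence of the
dipolar kernel is kept. For any dipolar strength the last pinned
configuration of an $L\times L$ wall has a height of order at least
$L^{2/3}$, and an exact sum rule excludes the marginal exponents at every
driving rate. In the limit of weak pinning the Barkhausen signal is shown to
coincide with that of an elastic line with short-range interactions, the
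interface model of undirected sandpiles.
\end{abstract}

\pacs{75.60.Ej, 05.65.+b, 64.60.Ht, 68.35.Rh}

\maketitle

A classification of critical phenomena is useful only if one can decide to
which class a given system belongs. In self-organized criticality this is
usually decided by comparing exponents, and exponents obtained by power
counting may agree for the wrong reason. The Barkhausen effect is a good
place to examine this problem, because an accepted equation of motion is
available.

This equation is due to Cizeau, Zapperi, Durin and Stanley (CZDE)
\cite{cizeau,zapperi}. It describes a $d$-dimensional domain wall with surface
tension, dipolar interactions, a demagnetizing field and quenched disorder.
Counting the dipolar kernel as one power of the momentum, CZDE obtained the
upper critical dimension $d_c=2$, so that a wall in a bulk magnet would have
roughness exponent $\zeta=0$ and dynamic exponent $z=1$. From the same
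exponents V\'azquez and Sotolongo-Costa \cite{vazquez} concluded that, for
strong dipolar interactions, the model is in the class of directed Abelian
sandpile models (DASM) \cite{dhar}. The value $d_c=2$ is still the basis for
the interpretation of experiments on polycrystalline samples
\cite{durin,wiese,terburg}.

However, the dipolar kernel vanishes for momenta perpendicular to the
magnetization. The picture of a wall that bends in one direction only is old
in micromagnetics \cite{hilzinger}. For walls in equilibrium, anisotropic
power counting is known to replace $d$ by $d+1/2$ in the formulas of
short-range elasticity \cite{nattermann,emig,paruch}. These arguments do not
settle the driven problem. In real space the dipolar coupling is proportional
to $(3\cos^2\theta-1)/|x|^3$ and changes sign, so Middleton's no-passing rule
\cite{middleton}, on which the theory of depinning relies, is not available.

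Here we obtain three rigorous results for the driven wall, with the full
kernel and any dipolar strength. First we derive a sum rule for the height
fluctuations, valid at every velocity, which is violated by $\zeta=0$, $z=1$.
Then we show that the wall is rough at the depinning threshold in all
dimensions $d<7/2$. Finally we prove that for weak pinning the Barkhausen
signal converges to that of a one-dimensional undirected model. The first two
proofs combine the statistical tilt symmetry \cite{schulz} with a change of
measure in the spirit of Chayes {\em et al} \cite{chayes}. Related ideas give
the bound $\zeta\geq(4-d)/3$ for short-range depinning \cite{narayan} and
rigorous bounds for equilibrium surfaces \cite{dario,dembin}. In the third
proof we subtract a Gaussian part from the solution, as is customary for
stochastic partial differential equations \cite{daprato}.

We begin by writing the CZDE model on a periodic $L_1\times L_2$ lattice of
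unit spacing, with $\Omega=L_1L_2$ sites and the magnetization along $x_1$.
A bar denotes the average over sites, and $\langle\cdot\rangle$ the ensemble
average. The position $h_x(t)$ of the wall obeys
\begin{equation}
\lambda\partial_th=-Ah+\kappa(vt-\bar h)+\eta(h),
\label{eq:1}
\end{equation}
where $\eta(h)_x=\eta_x(h_x)$ and $A$ has the Fourier transform
\begin{equation}
A(k)=\Gamma(\sigma_1^2+\sigma_2^2)+g\,\frac{k_1^2}{|k|},\qquad
\sigma_i=2|\sin(k_i/2)|,
\label{eq:2}
\end{equation}
with $|k_i|\leq\pi$ and $A(0)=0$. Here $\lambda$ is the viscosity, $\Gamma$ the
surface tension, $g=\mu_0M_s^2/4\pi^2$, $\kappa=4\mu_0{\cal N}M_s^2$ and
$v=\dot H/2{\cal N}M_s$, where $M_s$ is the saturation magnetization,
${\cal N}$ the demagnetizing factor and $\dot H$ the field rate. All these
constants are positive. The strength of the dipolar interactions is
$r=g/\Gamma$. The pinning forces are centered Gaussian processes with
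\begin{equation}
\langle\eta_x(u)\eta_y(u')\rangle=\delta_{xy}\Delta(u-u').
\label{eq:3}
\end{equation}
We take $\Delta$ smooth, nonnegative and zero outside $[-\xi,\xi]$, and put
$\hat\Delta=\int\Delta(u)du>0$. For a function of $u$ define
\begin{equation}
[f]=\sup_u\,(1+|u|)^{-1/4}\max_{0\leq m\leq3}|f^{(m)}(u)|.
\label{eq:4}
\end{equation}
All moments of $[\eta_x]$ are finite, because the suprema of the derivatives
over unit intervals are identically distributed and have Gaussian tails.

Two properties of the disorder will be needed. The first is the tilt symmetry.
If $\bar\varphi=0$, then $h$ solves eq.~(\ref{eq:1}) with the disorder
$\eta+A\varphi$ if and only if $h-\varphi$ solves it with the disorder
$\eta_x(u+\varphi_x)$, which has the same law as $\eta$.

The second is that a small force is hard to detect over a bounded range of
heights. Let $I$ be an interval and let $I'$ be $I$ extended by $\xi$ on both
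sides. The function $\psi(u)=\hat\Delta^{-1}\int_{I'}\Delta(u-s)ds$ equals $1$
on $I$. Given forces $b_x$, the law of $\eta+b\psi$ has the density
$\exp(Z-\langle Z^2\rangle/2)$ with respect to that of $\eta$, where
$Z=\hat\Delta^{-1}\sum_xb_x\int_{I'}\eta_x(u)du$. This variable is Gaussian and
\begin{equation}
\langle Z^2\rangle\leq\Theta^2\equiv|b|^2\,|I'|/\hat\Delta,\qquad
|b|^2=\sum_xb_x^2.
\label{eq:5}
\end{equation}
Let $\Phi$ be the standard normal distribution function. By the
Neyman-Pearson lemma, an event of probability $\Phi(w)$ for $\eta$ has for
$\eta+b\psi$ a probability $p'$ with
\begin{equation}
\Phi(w-\Theta)\leq p'\leq\Phi(w+\Theta).
\label{eq:6}
\end{equation}
In particular the two probabilities differ by at most $\Theta/2$.

Let us now derive the sum rule. Let $h(0)$ be independent of the disorder and
have a probability density, for instance a flat wall with an arbitrarily small
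Gaussian perturbation. Let $e$ be a real eigenvector of $A$ with $|e|=1$,
$\bar e=0$ and eigenvalue $A_e$, and put $X_T=T^{-1}\int_0^Te\cdot h(t)\,dt$.
We claim that {\em for every velocity}
\begin{equation}
\liminf_{T\to\infty}\ vT\,\text{Var}\,X_T\geq\frac{\hat\Delta}{A_e^2}.
\label{eq:7}
\end{equation}

The linear part of eq.~(\ref{eq:1}) is strictly dissipative, because
$\kappa>0$ and $A(k)>0$ for $k\neq0$. Hence $m(t)=\sup_{s\leq t}|h(s)-vs|$
satisfies $m\leq K(1+t+m)^{1/4}$ with an almost surely finite $K$, and
$m(t)=O(t^{1/4})$. Thus for any $\epsilon>0$ the wall stays up to time $T$ in
$I=[-\epsilon vT,(1+\epsilon)vT]$, with probability tending to one.

Fix a real $s$ and put $\varphi=s(vT)^{-1/2}e$ and $Z_T=(vT)^{1/2}X_T$.
Consider the system with disorder $\eta+A\varphi$ and initial condition
$h(0)+\varphi$. By the tilt symmetry its variable $Z_T$ has the law of the
original $Z_T+s$. This wall also stays in $I$ with probability tending to one,
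so replacing $A\varphi$ by $(A\varphi)\psi$ changes all probabilities by $o(1)$.
The same is true if $h(0)+\varphi$ is replaced by $h(0)$, since
$\varphi\to0$ and translations are continuous in $L^1$. What remains is the
original system with the disorder $\eta+(A\varphi)\psi$. To it
eq.~(\ref{eq:6}) applies, with
$\Theta\to\Theta_s=|s|A_e[(1+2\epsilon)/\hat\Delta]^{1/2}$.

If $Z_T$ has infinite variance there is nothing to prove. Otherwise define $w$
by $\text{Prob}(Z_T\leq\langle Z_T\rangle)=\Phi(w)$. The comparison just made,
used for $s>0$ and for $-s$, gives
\begin{equation}
\text{Prob}(|Z_T-\langle Z_T\rangle|\geq s)
\geq\Phi(w-\Theta_s)+\Phi(-w-\Theta_s)-o(1)
\geq2\Phi(-\Theta_s)-o(1).
\label{eq:8}
\end{equation}
Multiplying by $2s$, integrating over $s>0$ with Fatou's lemma and letting
$\epsilon\to0$ we obtain eq.~(\ref{eq:7}). The constant is optimal, since
equality holds for the linear equation in which $\eta_x(h_x)$ is replaced by
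$\eta_x(vt)$.

Let $W_T^2$ be the mean square width of the time-averaged profile
$T^{-1}\int_0^Th\,dt$. Summing eq.~(\ref{eq:7}) over a basis of eigenvectors,
\begin{equation}
\liminf_{T\to\infty}\ vT\,W_T^2\geq W_*^3\equiv
\frac{\hat\Delta}{\Omega}\sum_{k\neq0}\frac{1}{A(k)^2}.
\label{eq:9}
\end{equation}
In a steady state with an integrable autocorrelation of $h_x-\bar h$, the left
hand side is the integral of this autocorrelation over the displacement $vt$.
Writing it as $W^2\rho$, where $W$ is the equal-time width and $\rho$ the
distance over which the wall remembers its shape, we have
$W^2\rho\geq W_*^3$.

The length $W_*$ is easily bounded. Put $L_2=L\geq3$ and $p=2\pi/L$. The two
modes $k=(0,\pm p)$ do not feel the dipolar term and have $A\leq\Gamma p^2$.
They alone give
\begin{equation}
W_*^3\geq\frac{\hat\Delta}{8\pi^4\Gamma^2}\,L^2\qquad\text{for } L_1=L,
\label{eq:10}
\end{equation}
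whatever the value of $r$. The divergence is not an accident of the square
geometry. Suppose $p\leq r$ and consider the modes with $k_2=\pm p$ and
$|k_1|\leq p_1=r^{-1/2}p^{3/2}$. They have $A\leq3\Gamma p^2$, and there are at
least $p_1L_1/\pi$ of them. Therefore
\begin{equation}
W_*^3\geq\frac{\hat\Delta}{18\pi^2\Gamma^2r^{1/2}}
\left(\frac{L}{2\pi}\right)^{3/2}\qquad\text{for every } L_1.
\label{eq:11}
\end{equation}
With $d-1$ transverse sides of length $L$ the same count gives
$W_*^3\geq\text{const}\,L^{7/2-d}$. In contrast, the isotropic kernel $g|k|$
would give only $W_*^3\sim\ln L$ on the square.

In the scaling picture of refs.~\cite{zapperi,vazquez} one has $W\sim L^\zeta$,
while $\rho\sim L^\zeta$ in the avalanche regime and $\rho\sim vL^z$ at large
velocities. Equations (\ref{eq:9}) and (\ref{eq:10}) then require $3\zeta\geq2$
and $2\zeta+z\geq2$, respectively. The exponents $\zeta=0$, $z=1$ violate both
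inequalities by a power of $L$, which no logarithmic correction can repair.

At the depinning threshold we can bound the height itself, with no scaling
assumption. Replace $\kappa(vt-\bar h)$ by a constant force $f$ and call $h$
pinned if
\begin{equation}
Ah=f+\eta(h).
\label{eq:12}
\end{equation}
Among all pinned configurations with $0\leq\bar h\leq M$, call critical those
with the largest $f$. Above this force the wall cannot come to rest in the
window, whatever its history. This is the natural extension of the critical
configuration used in numerical work on depinning \cite{rosso}. Critical
configurations exist. Indeed, minimizing the energy at fixed $\bar h$ gives a
pinned configuration, and the set of these in the window is compact because
$\eta$ grows sublinearly. Let $p(W)$ be the probability that all critical
configurations satisfy $\max_x|h_x-\bar h|\leq W$. We claim that
{\em for every $W>0$ and every integer $n\geq1$}
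\begin{equation}
p(W)\leq\frac1n+\frac{3nW}{2}
\left(\frac{M+6nW+2\xi}{W_*^3}\right)^{1/2}.
\label{eq:13}
\end{equation}

To prove it take the profile
\begin{equation}
\varphi_x=\sum_{k\neq0}\frac{e^{ik\cdot x}}{A(k)^2}\Big/
\sum_{k\neq0}\frac{1}{A(k)^2},
\label{eq:14}
\end{equation}
for which $\bar\varphi=0$, $\varphi_0=1$, $|\varphi_x|\leq1$ and
$|A\varphi|^2=\hat\Delta/W_*^3$. Put $I=[-3nW,M+3nW]$. Call $I$-critical the
maximizers of $f$ among the pinned configurations in the window that have all
their heights in $I$. For $j=0,\dots,n-1$ let $E_j$ be the event that
$I$-critical configurations exist and all of them satisfy
$|h_0-\bar h-3jW|\leq W$. These events are disjoint and depend only on the
disorder in $I$.

Now take the disorder $\eta+3jWA\varphi$. The tilt changes neither $f$ nor
$\bar h$. Hence, with probability $p(W)$, all its critical configurations
satisfy $\max_x|h_x-\bar h-3jW\varphi_x|\leq W$. In that case they lie in $I$,
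so they are exactly the $I$-critical ones and $E_j$ occurs. Thus $E_j$ has
probability at least $p(W)$ for this disorder, and equally for
$\eta+3jW(A\varphi)\psi$. By eq.~(\ref{eq:6}) its probability for $\eta$ is at
least $p(W)-\Theta/2$, with $\Theta=3nW(|I'|/W_*^3)^{1/2}$. The $n$
probabilities add up to at most one, and this is eq.~(\ref{eq:13}).

If $M+2\xi\leq\mu W_*$ and $0<\epsilon\leq1$, the choice
$n=\lceil\epsilon^{-1/2}\rceil$ gives
\begin{equation}
p(\epsilon W_*)\leq\left(1+3\sqrt{\mu+12}\right)\sqrt\epsilon.
\label{eq:15}
\end{equation}
The critical configuration therefore has a height of order $W_*$ or more. In
the usual finite-size scaling, with $M\propto L^\zeta$, this means
\begin{equation}
\zeta\geq\tfrac23\ \ \text{on square samples},\qquad
\zeta\geq\tfrac12\ \ \text{for any } L_1.
\label{eq:16}
\end{equation}
The proof holds in any dimension, so the upper critical dimension is at least
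$7/2$. It is also unchanged if one admits only configurations that are linearly
stable at fixed $\bar h$.

Let us now determine the model to which the wall is equivalent. Take
$L_1=L_2=L$. Equation (\ref{eq:10}) suggests that pinning begins to bend the
wall when $\Delta$ is of order $L^{-2}$. We thus replace $\Delta$, $\kappa$ and
$v$ by $\Delta/L^2$, $\kappa/L^2$ and $v/\lambda L^2$, and measure time in
units of $\lambda L^2$. Equation (\ref{eq:1}) becomes
\begin{equation}
\partial_th=-B(h-vt)+F(h),
\label{eq:17}
\end{equation}
where $B(0)=\kappa$, $B(k)=L^2A(k)$ for $k\neq0$, and $F$ has the correlator
$L^2\Delta$. Write $F=P+q$, where $P_{x_2}(u)=L^{-1}\sum_{x_1}F_x(u)$ is the
average along the magnetization, and let $U_{x_2}(t)$ solve
\begin{equation}
\partial_tU=\Gamma L^2\nabla^2U+\kappa(vt-\bar U)+P(U),
\label{eq:18}
\end{equation}
with $\nabla^2$ the one-dimensional lattice Laplacian. The $P_{x_2}$ are
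independent and have the correlator $L\Delta$. Hence eq.~(\ref{eq:18}) is the
$L$-site discretization of the quenched Edwards-Wilkinson equation on a ring of
unit length. It does not contain $g$.

We regard $U$ as a wall that does not depend on $x_1$ and use the norms
$\|w\|_p=(\overline{|w|^p})^{1/p}$. From now on $c$ and $C$ are positive
constants independent of $L$, and $K$ denotes random variables that do not
depend on $t$ and are bounded in probability as $L\to\infty$. We claim that
{\em for any fixed $\Gamma$, $g$, $\kappa$, $v$, $\Delta$ and $T$, the
solutions with $h(0)=U(0)=0$ satisfy}
\begin{equation}
\sup_{t\leq T}\|h-U\|_2^2+\int_0^T(\partial_t\bar h-\partial_t\bar U)^2dt
\leq KL^{-2/3}.
\label{eq:19}
\end{equation}
The second term compares the Barkhausen voltages of the two models, in the
same realization of the disorder.

The first step is to bound $B$ from below by a kernel with positive couplings,
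\begin{equation}
B(k)\geq cB_0(k),\qquad B_0(k)=1+L^2(\sigma_1^{4/3}+\sigma_2^2).
\label{eq:20}
\end{equation}
This holds because either $k_2^2\geq|k_1|^{4/3}$, or $|k|\leq C|k_1|^{2/3}$ and
then $k_1^2/|k|\geq c|k_1|^{4/3}$. Since $\sigma_1^{4/3}$ is a positive multiple
of $\int_0^\infty(1-e^{-s\sigma_1^2})s^{-5/3}ds$ and the heat kernel is
positive, $(B_0w)_x=w_x+\sum_yJ_{xy}(w_x-w_y)$ with $J_{xy}=J_{yx}\geq0$. Define
\begin{equation}
({\cal D}w)_x^2=\tfrac12\sum_yJ_{xy}(w_x-w_y)^2,\qquad
\|w\|_*^2=\overline{wB_0w}=\|w\|_2^2+\|{\cal D}w\|_2^2,
\label{eq:21}
\end{equation}
and the dual norm $\|w\|_-^2=\overline{wB_0^{-1}w}$. For $k=2\pi n/L$ the kernel
$B_0$ is comparable to $1+L^{2/3}|n_1|^{4/3}+n_2^2$. Summing first over $n_2$
and then over $|n_1|\leq L/2$ we find
\begin{equation}
\sum_kB_0^{-1}\leq C,\qquad
\sum_{k_1\neq0}B_0^{-4/3}\leq CL^{-5/9},\qquad
\sum_{k_1\neq0}B_0^{-2}\leq CL^{-1}.
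\label{eq:22}
\end{equation}
It follows that, for any $\epsilon>0$ and $L$ large enough,
\begin{equation}
\|w\|_\infty\leq C\|w\|_*,\qquad
\|w\|_8\leq\epsilon\|w\|_*+C_\epsilon\|w\|_2.
\label{eq:23}
\end{equation}
The first bound is the Cauchy-Schwarz inequality. For the second, the
Hausdorff-Young and H\"older inequalities show that a set $S$ of modes
contributes at most $(\sum_SB_0^{-4/3})^{3/8}\|w\|_*$ to $\|w\|_8$. We take for
$S$ all modes except a fixed large number of those with $k_1=0$.

The second step is a bound on the pinning force which is uniform in the shape
of the wall. Let $\Psi(u)=B_0^{-1}F(u)$ at each fixed $u$, and
$\Psi_{xy}=\Psi_x-\Psi_y$, so that $F_x=\Psi_x+\sum_yJ_{xy}\Psi_{xy}$. Each
$\Psi_x$ and $\Psi_{xy}$ is a Gaussian process whose correlator is a multiple of
$\Delta$. By translation invariance
$\langle\Psi_x^2\rangle+\frac12\sum_yJ_{xy}\langle\Psi_{xy}^2\rangle
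=\Delta(0)\sum_kB_0^{-1}\leq C$. Minkowski's inequality then gives
\begin{equation}
\langle Y_x^4\rangle\leq C\quad\text{for}\quad
Y_x^2=[\Psi_x]^2+\sum_yJ_{xy}[\Psi_{xy}]^2,
\label{eq:24}
\end{equation}
with $[\,\cdot\,]$ as in eq.~(\ref{eq:4}), and so $\|Y\|_4\leq K$. For any
profiles $a$ and $w$ the antisymmetry of $\Psi_{xy}$ yields
\begin{equation}
\overline{F(a)w}=\overline{\Psi(a)w}+\frac{1}{2\Omega}\sum_{x,y}J_{xy}
\left\{\Psi_{xy}(a_x)w_x-\Psi_{xy}(a_y)w_y\right\}.
\label{eq:25}
\end{equation}
The same identity holds for the derivatives of $F$ and for
${\cal V}_x(u)=\int_0^uF_x$. We bound the braces by the mean value theorem and
apply the Cauchy-Schwarz inequality to the sum over one of the two sites. With
$\omega=(1+\|a\|_\infty)^{1/4}$ and $m=1,2$ the result is
\begin{align}
|\overline{{\cal V}(a)}|&\leq\omega\,\overline{Y(|a|+{\cal D}a)}
\leq K(1+\|a\|_*)^{5/4},
\label{eq:26}\\
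|\overline{F^{(m)}(a)w\tilde w}|&\leq\omega\,
\overline{Y\{|w\tilde w|(1+{\cal D}a)+|w|{\cal D}\tilde w
+|\tilde w|{\cal D}w\}}.
\label{eq:27}
\end{align}
When $\|a\|_*\leq K$, H\"older's inequality and eq.~(\ref{eq:23}) turn
eq.~(\ref{eq:27}) into
\begin{align}
|\overline{F'(a)w^2}|&\leq K\|w\|_8\|w\|_*,
\label{eq:28}\\
|\overline{F^{(m)}(a)w\tilde w}|&\leq
K(\|w\|_\infty\|\tilde w\|_*+\|\tilde w\|_\infty\|w\|_*).
\label{eq:29}
\end{align}

Equation (\ref{eq:17}) is the gradient flow of
${\cal E}=\frac12\overline{(h-vt)B(h-vt)}-\overline{{\cal V}(h)}$, with
${\cal E}(0)=0$ and
$d{\cal E}/dt=-\|\partial_th\|_2^2-\kappa v(\bar h-vt)$. By eq.~(\ref{eq:26}),
${\cal E}\geq c\|h-vt\|_*^2-K$. The last term of $d{\cal E}/dt$ is thus at most
$C({\cal E}+K)$, and Gronwall's lemma gives
\begin{equation}
\sup_{t\leq T}\|h\|_*+\int_0^T\|\partial_th\|_2^2dt\leq K.
\label{eq:30}
\end{equation}
The line $U$ is the gradient flow of the same energy among the profiles that do
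not depend on $x_1$, and it obeys the same bound.

The third step is to separate the fluctuations along the magnetization. The
Gaussian fields $P$ and $q$ are uncorrelated, hence independent, and $U$ depends
only on $P$. Given $P$, at any fixed time, $q(U)$ and $q'(U)$ are therefore
centered Gaussian vectors. They are independent of each other because
$\Delta'(0)=0$. Their covariances are $L^2\Delta(0)Q$ and $L^2|\Delta''(0)|Q$,
where $Q$ projects on the modes $k_1\neq0$. Put
\begin{equation}
G=B^{-1}q(U),\qquad\partial_tG=B^{-1}\{q'(U)\partial_tU\}.
\label{eq:31}
\end{equation}
With Fourier coefficients normalized as $\overline{we^{-ik\cdot x}}$, those of
$q(U)$ and $q'(U)\partial_tU$ vanish for $k_1=0$. For $k_1\neq0$ they have the
conditional mean squares $\Delta(0)$ and $|\Delta''(0)|\,\|\partial_tU\|_2^2$.
By eq.~(\ref{eq:22}) each $G_x$ is conditionally Gaussian with variance at most
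$C/L$, and the conditional means of $\|G\|_*^2$, $\|\partial_tG\|_*^2$ and
$\|\partial_tG\|_2^2$ are at most $C$, $C\|\partial_tU\|_2^2$ and
$C\|\partial_tU\|_2^2/L$. Integrating in time, and using eq.~(\ref{eq:30}) for
$U$ and Markov's inequality, we obtain
\begin{equation}
\sup_{t\leq T}\|G\|_*\leq K,\qquad
\sup_{t\leq T}\|G\|_2^2+\int_0^T\|\partial_tG\|_2^2dt\leq\frac KL,\qquad
\int_0^T\|G\|_\infty^2dt\leq\frac{K\ln L}{L}.
\label{eq:32}
\end{equation}

The remainder $\delta=h-U-G$ obeys
\begin{equation}
\partial_t\delta=-B\delta+\{F(h)-F(U+G)\}+R-\partial_tG,
\label{eq:33}
\end{equation}
where
\begin{equation}
R=F(U+G)-F(U)=q'(U)G+P'(U)G+\int_0^1(1-s)F''(U+sG)\,G^2ds.
\label{eq:34}
\end{equation}
We bound the three terms of $R$ in turn. Given $P$ and $q(U)$, every Fourier
coefficient of $q'(U)G$ has a mean square of at most $|\Delta''(0)|\,\|G\|_2^2$.
Hence $\langle\|q'(U)G\|_-^2\rangle\leq C/L$.

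The second term contains only modes with $k_1\neq0$, on which
$B_0\geq cL^{2/3}$. The mean of $\|P'(U)G\|_-^2$ given $P$ is thus at most
$CL^{-5/3}\|P'(U)\|_2^2$. Moreover $\|P'(U)\|_2^2\leq KL$, because
$\|U\|_\infty\leq K$ and $\langle[P_{x_2}]^2\rangle\leq CL$.

For the third term we pair it with a test profile $w$ and apply
eq.~(\ref{eq:29}) to the factors $G$ and $Gw$. By eq.~(\ref{eq:21}),
$\|Gw\|_*\leq C(\|G\|_\infty\|w\|_*+\|w\|_\infty\|G\|_*)\leq K\|w\|_*$. The dual
norm of this term is therefore at most $K\|G\|_\infty$. Altogether
\begin{equation}
\int_0^T\left(\|R\|_-^2+\|\partial_tG\|_2^2\right)dt\leq KL^{-2/3}.
\label{eq:35}
\end{equation}

The last step is stability. The braces in eq.~(\ref{eq:33}) equal
$\int_0^1F'(a_s)\,\delta\,ds$ with $a_s=sh+(1-s)(U+G)$, and $\|a_s\|_*\leq K$ by
eqs.~(\ref{eq:30}) and (\ref{eq:32}). Outside an event of arbitrarily small
probability all the $K$'s are bounded by a constant. There we multiply
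eq.~(\ref{eq:33}) by $\delta$, average over sites, and use eq.~(\ref{eq:28}) and
eq.~(\ref{eq:23}) with $\epsilon$ small. This gives
\begin{equation}
\frac{d}{dt}\|\delta\|_2^2+c\|\delta\|_*^2\leq
C\left(\|\delta\|_2^2+\|R\|_-^2+\|\partial_tG\|_2^2\right).
\label{eq:36}
\end{equation}
Since $\delta(0)=-G(0)$, Gronwall's lemma yields
$\sup_{t\leq T}\|\delta\|_2^2+\int_0^T\|\delta\|_*^2dt\leq KL^{-2/3}$. With
eq.~(\ref{eq:32}) this bounds the first term of eq.~(\ref{eq:19}). For the second
we note that $\bar G=0$. The average of eq.~(\ref{eq:33}), together with
eq.~(\ref{eq:29}) for $\tilde w=1$, gives
$|\partial_t\bar h-\partial_t\bar U|\leq K\|\delta\|_*+\|R\|_-$. This completes
the proof of eq.~(\ref{eq:19}).

The parameters in eq.~(\ref{eq:19}) are arbitrary. The line may contain any
number of Larkin lengths and may be driven as slowly as one wishes. By a
diagonal argument the left hand side still tends to zero if $\Delta(0)$ and $T$
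diverge, and $v$ vanishes, sufficiently slowly with $L$. Equation (\ref{eq:18})
has symmetric nearest neighbor couplings and no preferred direction. It is the
interface model associated with the Oslo and Manna sandpiles
\cite{paczuski,pruessner,ledoussal}, both undirected, and its depinning
exponent is numerically $\zeta\simeq1.25$ \cite{wiese}. The anisotropy of the
dipolar kernel thus removes one dimension instead of selecting a direction of
propagation. With the isotropic kernel $g|k|$ all modes $k\neq0$ would have
$B\geq cL$, and the energy bound would force the wall to move as a rigid plane
in the same limit.

These results leave some questions open. Equation (\ref{eq:19}) concerns weak
pinning, and we have not determined $\zeta$ or the avalanche exponents for
$L\to\infty$ at fixed disorder. In that regime we have the lower bounds
(\ref{eq:9}) and (\ref{eq:15}). The first of them constrains the product
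$W^2\rho$ for the moving wall, and not $W$ alone. Nor do we question the
exponents close to the mean field values that are measured in polycrystals
\cite{durin,terburg}. We have shown only that they cannot be explained by
saying that eq.~(\ref{eq:1}) is at its upper critical dimension.

In conclusion, we have proved that the CZDE wall in a three-dimensional magnet is
rough at the depinning threshold, and that its upper critical dimension is at
least $7/2$ rather than $2$. The exponents on which its identification with DASM
was based are excluded for every dipolar strength and every driving rate. For
weak pinning an exact equivalence does hold, at the level of the Barkhausen
signal itself, and it relates the wall to the one-dimensional interface model of
undirected sandpiles.

\begin{thebibliography}{50}

\bibitem{cizeau} P. Cizeau, S. Zapperi, G. Durin, and H. E. Stanley,
Phys. Rev. Lett. {\bf 79}, 4669 (1997).

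\bibitem{zapperi} S. Zapperi, P. Cizeau, G. Durin, and H. E. Stanley,
Phys. Rev. B {\bf 58}, 6353 (1998). There $d$ denotes the dimension of the
sample, which is our $d+1$.

\bibitem{vazquez} A. V\'azquez and O. Sotolongo-Costa, {\em On the equivalence
between the Barkhausen effect and directed Abelian sandpile models}, arXiv
preprint (March 1999).

\bibitem{dhar} D. Dhar and R. Ramaswamy, Phys. Rev. Lett. {\bf 63}, 1659 (1989).

\bibitem{durin} G. Durin and S. Zapperi, Phys. Rev. Lett. {\bf 84}, 4705 (2000).

\bibitem{wiese} K. J. Wiese, Rep. Prog. Phys. {\bf 85}, 086502 (2022).

\bibitem{terburg} C. ter Burg, F. Bohn, G. Durin, R. L. Sommer, and K. J. Wiese,
Phys. Rev. Lett. {\bf 129}, 107205 (2022).

\bibitem{hilzinger} See, for instance, H. R. Hilzinger and H. Kronm\"uller,
J. Magn. Magn. Mater. {\bf 2}, 11 (1976).

\bibitem{nattermann} T. Nattermann, J. Phys. C {\bf 16}, 4125 (1983).

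\bibitem{emig} T. Emig and T. Nattermann, Eur. Phys. J. B {\bf 8}, 525 (1999).

\bibitem{paruch} P. Paruch, T. Giamarchi, and J.-M. Triscone,
Phys. Rev. Lett. {\bf 94}, 197601 (2005).

\bibitem{middleton} A. A. Middleton, Phys. Rev. Lett. {\bf 68}, 670 (1992).

\bibitem{schulz} U. Schulz, J. Villain, E. Br\'ezin, and H. Orland,
J. Stat. Phys. {\bf 51}, 1 (1988).

\bibitem{chayes} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer,
Phys. Rev. Lett. {\bf 57}, 2999 (1986).

\bibitem{narayan} O. Narayan and D. S. Fisher, Phys. Rev. B {\bf 48}, 7030 (1993).

\bibitem{dario} P. Dario, M. Harel, and R. Peled, arXiv:2101.02199.

\bibitem{dembin} B. Dembin, D. Elboim, D. Hadas, and R. Peled, arXiv:2401.06768;
B. Dembin, D. Elboim, and R. Peled, arXiv:2504.10379.

\bibitem{daprato} G. Da Prato and A. Debussche, Ann. Probab. {\bf 31}, 1900 (2003).

\bibitem{rosso} A. Rosso and W. Krauth, Phys. Rev. E {\bf 65}, 025101(R) (2002).

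\bibitem{paczuski} M. Paczuski and S. Boettcher, Phys. Rev. Lett. {\bf 77}, 111
(1996).

\bibitem{pruessner} G. Pruessner, Phys. Rev. E {\bf 67}, 030301(R) (2003).

\bibitem{ledoussal} P. Le Doussal and K. J. Wiese, Phys. Rev. Lett. {\bf 114},
110601 (2015).

\end{thebibliography}
\end{document}
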